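# Critical drifts on Lipschitz domains: sharp bounds, the planar Neumann problem, and $L^p$ boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kwon solved the Dirichlet and Neumann problems for $-\Delta-b\cdot\nabla$ and its adjoint in Bessel potential spaces on Lipschitz domains, for $b\in L^n$, with constants depending on $b$ in an unspecified way. We prove the bound $\exp(C(1+\|b\|_n^n))$ in their whole range of exponents. For $n\ge3$ we allow $b\in L^{n,\tau}$, $n\le\tau<\infty$, with the bound $\exp(C(1+\|b\|_{n,\tau}^\tau))$. This growth is optimal in every domain. We also settle the two problems left open in their paper: the planar Neumann problem with $b\in L^2$, and the Dirichlet problem for $-\Delta-b\cdot\nabla$ with $L^2$ boundary data. The latter is solved in every $L^p$ in which it is solvable for the Laplacian.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Put
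$$Lv=-\Delta v-b\cdot\nabla v,\qquad L^*u=-\Delta u+\operatorname{div}(ub).$$
We write $L^p_\alpha(\Omega)$ for Bessel potential spaces, $B^p_\beta(\partial\Omega)$ for Besov spaces, and $p'=p/(p-1)$.

Let $\mathscr A$ be the set of pairs $(\alpha,p)$ with $1<p<\infty$, $1/p<\alpha<1+1/p$, and
$$-1-\varepsilon<\alpha-\tfrac3p<\varepsilon\quad(n\ge3),\qquad |\alpha-\tfrac2p|<\tfrac{1+\varepsilon}2\quad(n=2).$$
Here $\varepsilon=\varepsilon(\Omega)\in(0,1]$ is chosen so that the inhomogeneous Dirichlet and Neumann problems for $\Delta$ are well posed in $L^p_\alpha(\Omega)$ on $\mathscr A$. Such an $\varepsilon$ exists, and equals $1$ for $C^1$ domains [JK, FMM, Mi]. Let
$$\mathscr B=\{(\alpha,p):0\le\alpha\le1,\ \alpha/n<1/p<(\alpha+n-1)/n\}.$$

### Known results

For $b\in L^n$ and $(\alpha,p)\in\mathscr A\cap\mathscr B$, Kim and Kwon [KK] proved well-posedness for $L^*$ in $L^p_\alpha$ and for $L$ in $L^{p'}_{2-\alpha}$. They treat the Dirichlet problem for $n\ge2$ and the Neumann problem for $n\ge3$. Their constants come from Fredholm theory. They also solve the Dirichlet problem for $L^*$ with $L^2$ data. They state the corresponding problem for $L$, and the planar Neumann problem, as open.

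The closest other results known to me are the following.

* Bounds depending only on the norm of $b$ are known in $W^{1,2}$ for $n\ge3$: see Bottaro–Marina [BM] and Mourgoglou [Mo] for the Dirichlet problem, and Kim–Sakellaris [KS] for the Neumann problem. Krylov [Kr] proved $W^{2,p}$ estimates in smooth domains for $p$ in an interval $(d_0,n)$.
* Kim–Tsai [KT] and Kim–Phan–Tsai [KPT] treat the Dirichlet problem in smooth domains, $n\ge3$, for weak-$L^n$ drifts under divergence or small-scale smallness conditions.
* Kwon [Kw] and Lee [Le] treat the planar Dirichlet problem with $b\in L^2$.
* Sakellaris [Sa] solved the $L^2$ Dirichlet and regularity problems for $n\geq3$ with subcritical lower-order coefficients, which are Hölder continuous or in $L^q$, $q>n$. The Carleson measure theory [HL, KP, Ho] assumes $|b|\le C/\operatorname{dist}(\cdot,\partial\Omega)$, and for large drifts it gives solvability for some $p$.

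Several of these papers allow variable principal parts, which are not considered here.

### New results

Throughout, $b$ belongs to the Lorentz space $L^{n,\tau}(\Omega)^n$, where
$$n\le\tau<\infty\ \text{ if }n\ge3,\qquad \tau=2\ \text{ if }n=2.$$
Thus $b\in L^n$ is always allowed. We write $\|b\|=\|b\|_{n,\tau}$. Constants $C,c>0$ depend only on $n,\tau,\Omega$ and the exponents, never on $b$. The letter $E$ denotes any quantity of the form
$$E=\exp\big(C(1+\|b\|^\tau)\big).$$

**Theorem 1.** Let $n\ge2$ and $(\alpha,p)\in\mathscr A\cap\mathscr B$.

**(D)** The problems $L^*u=f$, $\operatorname{Tr}u=u_D$ and $Lv=g$, $\operatorname{Tr}v=v_D$ are uniquely solvable in the spaces indicated below, and
$$\|u\|_{L^p_\alpha}\le E\big(\|f\|_{L^p_{\alpha-2}}+\|u_D\|_{B^p_{\alpha-1/p}}\big),\qquad
\|v\|_{L^{p'}_{2-\alpha}}\le E\big(\|g\|_{L^{p'}_{-\alpha}}+\|v_D\|_{B^{p'}_{1+1/p-\alpha}}\big).$$

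**(N)** Put $\mathfrak a(u,v)=\langle\nabla u,\nabla v\rangle-\int_\Omega u\,b\cdot\nabla v$ on $L^p_\alpha(\Omega)\times L^{p'}_{2-\alpha}(\Omega)$. There is a unique $\hat u\in L^p_\alpha$ of mean one with $\mathfrak a(\hat u,\cdot)=0$. It is positive a.e., independent of $(\alpha,p)$, and $\|\hat u\|_{L^p_\alpha}\le E$. If $f\in(L^{p'}_{2-\alpha})'$ and $g\in(L^p_\alpha)'$ satisfy $\langle f,1\rangle=\langle g,\hat u\rangle=0$, then there are unique $u,v$ of mean zero with $\mathfrak a(u,\cdot)=f$ and $\mathfrak a(\cdot,v)=g$. They satisfy
$$\|u\|_{L^p_\alpha}\le E\|f\|,\qquad \|v\|_{L^{p'}_{2-\alpha}}\le E\|g\|.$$

Part (N) is the weak formulation of [KK], with the boundary data included in $f$ and $g$.

**Theorem 2 (sharpness).** Fix $\Omega$, $(\alpha,p)\in\mathscr A\cap\mathscr B$, and any of the four problems in Theorem 1. For all large $M$ there is a bounded $b$ with $\|b\|\le M$ for which the best constant is at least $\exp(cM^\tau)$. For some $b\in L^{n,\infty}$, uniqueness for $L$ fails.

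Let $\sigma$ be surface measure, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $\Gamma(\xi)=\{x\in\Omega:|x-\xi|<C_\Gamma\delta(x)\}$ with $C_\Gamma$ large. Put
$$NF(\xi)=\sup_{\Gamma(\xi)}|F|,\qquad \widetilde NF(\xi)=\sup_{x\in\Gamma(\xi)}\delta(x)^{-n}\int_{B(x,\delta(x)/2)}|F|.$$
Let $P\varphi(x)=\int\varphi\,d\omega^x$, where $\omega^x$ is harmonic measure. We say that $(D_p)$ holds if $\|NP\varphi\|_p\le C\|\varphi\|_p$. By Dahlberg's theorem it holds for all $p>2-\varepsilon'$, for some $\varepsilon'(\Omega)>0$. In $C^1$ domains it holds for all $p>1$. See [Ke].

**Theorem 3.** Let $1<p<\infty$ and assume $(D_p)$. For every $\varphi\in L^p(\partial\Omega)$ there is a unique $v\in\bigcup_{m>n'}W^{1,m}_{\rm loc}(\Omega)$ such that $Lv=0$, $Nv\in L^p$, and $v\to\varphi$ nontangentially a.e. Moreover, $\|Nv\|_p\le E\|\varphi\|_p$.

**Theorem 4.** Let $\partial\Omega$ be connected. There is $p_\Omega>2$, independent of $b$ and infinite for $C^1$ domains, such that for $1<p<p_\Omega$ the solutions of Theorem 1 satisfy:

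1. $\|\widetilde N\nabla v\|_p\le E\|\varphi\|_{W^{1,p}(\partial\Omega)}$ if $Lv=0$ and $v=\varphi$ on $\partial\Omega$;
2. $\|\widetilde N\nabla v\|_p\le E\|\psi\|_p$ if $Lv=0$ and $\partial_\nu v=\psi$;
3. $\|\widetilde Nu\|_{p'}\le E\|\varphi\|_{p'}$ if $L^*u=0$ and $u=\varphi$ on $\partial\Omega$.

Here $\varphi$ is Lipschitz, and $\psi$ is bounded with $\int\psi\operatorname{Tr}\hat u\,d\sigma=0$.

The proofs rest on the fact that $b$ can have norm at least $\epsilon$ on at most $(\|b\|/\epsilon)^\tau$ disjoint sets. For level sets this idea is due to Bottaro and Marina. We apply it also to annuli and Whitney cubes. Across an annulus on which $b$ is small, solutions decay almost at the harmonic rate, however large $b$ is elsewhere. Each of the remaining annuli costs a fixed factor.

## 2. Preliminaries

Put $q_*=nq/(n+q)$, so that $q_*>1$ exactly when $q>n'$. We use
$$\|b\|^\tau=n\int_0^\infty\lambda^{\tau-1}|\{|b|>\lambda\}|^{\tau/n}\,d\lambda.$$
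Since $\tau\ge n$, disjoint sets $A_j$ satisfy
$$\sum_j\|b1_{A_j}\|^\tau\le\|b\|^\tau.\tag{2.1}$$
The Hölder and Sobolev inequalities in Lorentz spaces [ON] give
$$\|bF\|_{q_*,t}\le C\|b\|\,\|F\|_{q,m}\qquad(n'<q<\infty,\ 1/t\le1/m+1/\tau),\tag{2.2}$$
$$L^t_\beta(\Omega)\subset L^{m,t}(\Omega)\qquad(\beta\ge0,\ 1/m=1/t-\beta/n>0),\tag{2.3}$$
$$\|b\|_{L^2(A)}\le C|A|^{1/2-1/n}\|b1_A\|.\tag{2.4}$$
Inequality (2.4) is the reason for taking $\tau=2$ in the plane. Bounded compactly supported functions are dense in Lorentz spaces with finite indices. On $\Omega$ these spaces are totally ordered by inclusion.

We treat both boundary conditions together. In the Dirichlet case, let $X^t_s$ be the subspace of $L^t_s(\Omega)$ with zero trace, and let $\iota=0$. In the Neumann case, let $X^t_s=L^t_s(\Omega)$ and $\iota=1$. Put $Y^t_s=(X^{t'}_{2-s})'$ and $V=X^2_1$. With $\bar v$ denoting the mean of $v$, define
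$$\langle T_bv,\phi\rangle=\langle\nabla v,\nabla\phi\rangle-\int(b\cdot\nabla v)\phi+\iota\,\bar v\int\phi.$$
The results of [JK, FMM, Mi] say that
$$T_0:X^t_s\to Y^t_s\ \text{ is an isomorphism for }(s,t)\in\mathscr A.\tag{2.5}$$
Write $G=T_0^{-1}$. Any two points of $\mathscr A$ are joined by a finite chain in $\mathscr A$ along which consecutive spaces are nested. Hence, for $b=0$, solutions with bounded sources, bounded Neumann data or Lipschitz Dirichlet data do not depend on the pair. By density, the realizations of $G$ agree on the Lorentz spaces used below.

Put $q_\Omega=3/(1-\varepsilon)$ if $n\ge3$, and $q_\Omega=4/(1-\varepsilon)$ if $n=2$. Then $(1,q)\in\mathscr A$ exactly when $q_\Omega'<q<q_\Omega$. Note that $2n'<q_\Omega$.

**In Sections 3 and 4, $b$ and $g$ are bounded.** No constant depends on their sup norms.

## 3. Level sets

The first lemma combines the splitting of [BM] with a discrete form of Talenti's level-set method [Ta].

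**Lemma 5.** Let $1<r<n$ and $\gamma=2-n/r$. Let $0\le z\in V$ and $|\{z>0\}|\le a$, where $a\le|\Omega|/2$ in the Neumann case. Suppose that for $0\le k<l$,
$$\int_{\{k<z<l\}}|\nabla z|^2\le(l-k)\mu(k),\qquad \mu(k):=\int_{\{z>k\}}(|g|+|b||\nabla z|).\tag{3.1}$$
Then $\mu(0)\le Ea^{1/r'}\|g\|_r$, and:

* (a) if $\gamma>0$, then $\|z\|_\infty\le Ea^{\gamma/n}\|g\|_r$;
* (b) if $\gamma<0$, then $\|z\|_{n/|\gamma|,\infty}\le E\|g\|_r$;
* (c) if $r=q_*$ with $q<2$, then $\|\nabla z\|_{q,\infty}\le E\|g\|_r$.

*Proof.* Let $a_j=2^{-j}a$ and $k_j=\inf\{k\ge0:|\{z>k\}|\le a_j\}$, so $k_0=0$. If $k_j\le k<l\le k_{j+1}$, then $|\{z>k\}|\le a_j$ and $|\{z\ge l\}|\ge a_j/2$.

Apply $\|y\|_{n'}\le C\|\nabla y\|_1$ to $y=\min((z-k)_+,l-k)$. In the Neumann case this is allowed because $y$ vanishes on half of $\Omega$. With (3.1) we get
$$(l-k)a_j^{1/n'}\le Ca_j^{1/2}\big((l-k)\mu(k)\big)^{1/2}.$$
Hence
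$$l-k\le Ca_j^{2/n-1}\mu(k),\qquad \|\nabla y\|_2\le Ca_j^{1/n-1/2}\mu(k).\tag{3.2}$$
Let $\beta(k,l)=\|b1_{\{k<z<l,\ \nabla z\ne0\}}\|$. This is continuous in $k,l$, since $\nabla z=0$ a.e. on each level set. By (2.4) and (3.2),
$$\mu(k)\le\mu(l)+\int_{\{k<z\le l\}}|g|+C_0\beta(k,l)\mu(k).$$

Put $\lambda=2^{1/(2r')}$ and define $\epsilon$ by $1-C_0\epsilon=1/\lambda$. Divide $[k_j,k_{j+1}]$ into $J_j$ intervals with $\beta=\epsilon$ and at most one further interval with $\beta\le\epsilon$. By (2.1), $\sum_jJ_j\le(\|b\|/\epsilon)^\tau$. Also,
$$\mu(k_j)\le\lambda^{J_j+1}\big(\mu(k_{j+1})+a_j^{1/r'}\|g\|_r\big).$$
We have $\lambda^j\mu(k_j)\to0$, because $\mu(k_j)\le a_j^{1/r'}\|g\|_r+a_j^{1/2}\|b\|_\infty\|\nabla z\|_2$. Iteration and (3.2) therefore give
$$\mu(k_j)\le Ea_j^{1/r'}\|g\|_r,\qquad k_{j+1}-k_j\le Ea_j^{\gamma/n}\|g\|_r.$$
Summing geometric series proves (a) and (b).

For (c), note that $\gamma/n+1/r'=1-2/q<0$. Thus (3.1) gives $\int_{\{z\le k_j\}}|\nabla z|^2\le Ea_j^{1-2/q}\|g\|_r^2$. By Chebyshev's inequality, $|\nabla z|\le Ea_j^{-1/q}\|g\|_r$ outside a set of measure $2a_j$. This proves (c). ∎

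**Lemma 6.** The operator $T_b:X^q_1\to Y^q_1$ is an isomorphism for $2\le q<q_\Omega$. The function $v=T_b^{-1}g$ satisfies the bounds (a)–(c) of Lemma 5, with $a=|\Omega|$. In the Neumann case,
$$\bar v\le E\|g_+\|_r.\tag{3.3}$$

*Proof.* Let $v\in V$ solve $T_bv=g$. In the Dirichlet case, testing with the truncations $y$ above gives (3.1) for $z=(\pm v)_+$.

In the Neumann case, let $m$ be a median of $v$. To prove (3.3) we may assume $\bar v\ge0$. For $z=(v-m)_+$, testing gives
$$\int|\nabla y|^2+\bar v\int y\le(l-k)\mu(k),$$
where $\mu$ is formed with $g_+$. So Lemma 5 applies. Taking $k=0$, dividing by $l$ and letting $l\to0$, we get
$$\bar v\,|\{v>m\}|\le\mu(0)\le E\|g_+\|_r.$$
Since $v\in W^{2,2}_{\rm loc}$, both $\nabla v$ and $\Delta v$ vanish a.e. on $\{v=m\}$. Thus $\bar v=g$ a.e. there, and $\bar v\,|\{v=m\}|\le\|g_+\|_1$. As $|\{v\ge m\}|\ge|\Omega|/2$, (3.3) follows.

Applying (3.3) to $\pm v$ gives $|\bar v|\le E\|g\|_r$. Now apply Lemma 5 to $(\pm(v-m))_+$ with source $g-\bar v$, and use $|m|\le|\bar v|+C\|v-m\|_1$. This gives (a)–(c).

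In particular, $T_b$ is injective on $V$. Since $b$ is bounded, $T_b-T_0:X^q_1\to Y^q_1$ is compact. The first assertion follows from (2.5). ∎

## 4. The gradient estimate

Fix $R_0\le1$ with $|B_{2R_0}|\le|\Omega|/2$. Balls $B_\rho$ have an arbitrary centre in $\overline\Omega$, and $\Omega_\rho=\Omega\cap B_\rho$. We have $|\Omega_\rho|\ge c\rho^n$ for $\rho\le R_0$.

Let $V(U)$ consist of the functions in $V$ that vanish a.e. outside $U$. We say that $v\in V$ *solves $Lv=g$ in $U$* if $\int\nabla v\cdot\nabla\phi=\int(g+b\cdot\nabla v)\phi$ for all $\phi\in V(U)$. When $b=0$ and $g=0$, we call $v$ *$V$-harmonic in $U$*.

**Lemma 7.** Let $n<q<q_\Omega$ and $\gamma=1-n/q$. There is $\epsilon_0>0$ with the following property. If $\rho\le R_0$, $\|b1_{B_{2\rho}}\|\le\epsilon_0$, and $v$ solves $Lv=g$ in $B_{2\rho}$, then
$$\|\nabla v\|_{L^q(\Omega_\rho)}+[v]_{C^\gamma(\Omega_\rho)}\le C\rho^{-\gamma}\Theta,\qquad \Theta=\operatorname*{osc}_{\Omega_{2\rho}}v+\rho^\gamma\|g\|_{q_*}.$$

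*Proof.* Assume $\Theta<\infty$ and replace $b$ by $b1_{B_{2\rho}}$. In the Dirichlet case with $B_{2\rho}\cap\partial\Omega\neq\emptyset$, let $w=v$. Otherwise let $w$ be $v$ minus its mean on $\Omega_{2\rho}$. In both cases $|w|\le\Theta$ on $\Omega_{2\rho}$.

Let $\zeta$ be a cutoff in $B_{2\rho}$ with $|\nabla\zeta|\le C/\rho$. Testing with $\zeta^2w$ and using (2.4) gives
$$\|\zeta\nabla v\|_2\le C\rho^{n/2-1}\Theta.\tag{4.1}$$
For $\phi\in V$,
$$\langle T_b(\zeta w),\phi\rangle=\int\big(\zeta g-\nabla\zeta\cdot\nabla v-w\,b\cdot\nabla\zeta+\iota\overline{\zeta w}\big)\phi+\int w\nabla\zeta\cdot\nabla\phi.$$

Let $m$ be one of the finitely many terms of $q,q_*,(q_*)_*,\dots$ that exceed $2$. For small $\epsilon_0$, (2.2), (2.3) and (2.5) show that $T_b:X^m_1\to Y^m_1$ has an inverse of norm at most $C$. Also $\|b\|_{m_*}\le C\rho^{n/m}$. Since $T_b$ is injective on $V$,
$$\rho^{1-n/m}\|\zeta w\|_{W^{1,m}}\le C\Theta+C\rho^{1-n/m_*}\|\nabla v\|_{L^{m_*}(\Omega\cap\operatorname{supp}\zeta)}.$$
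For the smallest $m$ we have $m_*\le2$, so (4.1) controls the right side. Iterate with nested cutoffs up to $m=q$. Finally apply $W^{1,q}(\Omega)\subset C^\gamma(\overline\Omega)$ to $\zeta w$. ∎

We now remove the smallness assumption without losing any of the Hölder exponent.

**Lemma 8.** If $n<q<q_\Omega$ and $\gamma=1-n/q$, then $\|T_b^{-1}g\|_{C^\gamma(\overline\Omega)}\le E\|g\|_{q_*}$.

*Proof.* Put $v=T_b^{-1}g$ and $r=q_*$. By Lemma 6, $v$ is continuous on $\overline\Omega$ and $\|v\|_\infty\le E\|g\|_r$. Replacing $g$ by $g-\iota\bar v$, we may assume that $v$ solves $Lv=g$. Fix a centre and let $O(R)=\operatorname{osc}_{\Omega_R}v$.

We claim that there are small $\theta,\kappa,\epsilon>0$, independent of $b$, such that for $R\le R_0$,
$$\|b1_{B_R\setminus B_{\kappa R/2}}\|\le\epsilon\quad\Longrightarrow\quad O(\theta R)\le\tfrac12\theta^\gamma O(R)+ER^\gamma\|g\|_r.\tag{4.2}$$
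Fix $q_1\in(q,q_\Omega)$ and put $\gamma_1=1-n/q_1>\gamma$. Assume $\theta\le1/8$, $\sqrt\kappa\le\theta/2$ and $\epsilon\le\epsilon_0$.

*Step 1: removing the drift on an annulus.* Let $A=B_{R/2}\setminus B_{\kappa R}$. Cover $A\cap\Omega$ by $C_\kappa$ balls of radius $\kappa R/8$ centred in it. By Lemma 7 and (2.2), $f=1_A(g+b\cdot\nabla v)$ satisfies
$$\|f\|_{r,q}\le C_\kappa\big(\epsilon R^{-\gamma}O(R)+\|g\|_r\big).$$
Subtract a multiple of $1_{\Omega_{\kappa R}}$ from $f$ so that $\int f=0$. The bound persists, and $h=v-Gf$ is $V$-harmonic in $A$. Since $L^{r,q}\subset Y^q_1$, (2.5) and Morrey's inequality give
$$\operatorname*{osc}_{\Omega_R}Gf\le e:=C_\kappa\big(\epsilon O(R)+R^\gamma\|g\|_r\big).$$
Put $O'=O(R)+e$. Then $\operatorname{osc}_{\Omega_R}h\le O'$.

*Step 2: filling the hole.* The Sobolev inequality gives $\|\phi\|_2\le CR\|\nabla\phi\|_2$ on $V(B_{R/2})$. So there is $w\in V(B_{R/2})$ such that $\tilde h=h+w$ is $V$-harmonic in $B_{R/2}$.

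Let $M=\sup_{\Omega_{R/2}}h$. Testing with $\min((\tilde h-M)_+,w_+)$ shows that $\tilde h\le M$ on $\Omega_{R/2}$. The infimum is treated in the same way. Hence $|w|\le O'$. Lemma 7, with zero drift and exponent $q_1$, gives
$$\operatorname*{osc}_{\Omega_{2\theta R}}\tilde h\le C\theta^{\gamma_1}O'.$$

Let $\chi$ be the radial logarithmic cutoff equal to $0$ on $B_{\kappa R}$ and to $1$ outside $B_{\sqrt\kappa R}$. The function $w$ is $V$-harmonic in $A$. Testing with $\chi^2w$ gives
$$\int(\chi w)^2\le CR^2\int|\nabla(\chi w)|^2=CR^2\int w^2|\nabla\chi|^2\le\frac{CR^nO'^2}{\log(1/\kappa)}.$$
Let $S=\overline\Omega\cap\partial B_{\theta R}$. On balls of radius $\theta R/4$ centred on $S$ we have $\chi=1$, and Lemma 7 gives $[w]_{C^\gamma}\le C_\theta R^{-\gamma}O'$. These two bounds imply
$$\sup_S|w|\le\theta^{\gamma_1}O'$$
once $\kappa$ is small enough in terms of $\theta$.

*Step 3: the inner ball.* We have $v=\tilde h+Gf-w$. So there is an interval $I$ of length at most $C\theta^{\gamma_1}O'+e$ that contains $v(S)$ and all values of $\tilde h+Gf$ on $\overline\Omega\cap\overline B_{\theta R}$. In the Dirichlet case, $0\in I$ whenever $\overline B_{\theta R}$ meets $\partial\Omega$.

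For $k>\sup I$, the function $z=(v-k)_+1_{B_{\theta R}}$ therefore belongs to $V$ and satisfies (3.1). The same is true of $(k-v)_+1_{B_{\theta R}}$ for $k<\inf I$. Lemma 5(a) yields
$$O(\theta R)\le C\theta^{\gamma_1}O'+e+ER^\gamma\|g\|_r.$$
Choose $\theta$ with $C\theta^{\gamma_1}\le\theta^\gamma/4$, then $\kappa$ as in Step 2, and then $\epsilon$ small. This proves (4.2).

*Step 4: counting scales.* Let $R_j=\theta^jR_0$ and $y_j=R_j^{-\gamma}O(R_j)$. The annuli $B_{R_j}\setminus B_{\kappa R_j/2}$ split into $C$ disjoint families. By (2.1), the hypothesis of (4.2) fails for at most $C\|b\|^\tau$ indices. For these, $y_{j+1}\le\theta^{-\gamma}y_j$ trivially. For the others, $y_{j+1}\le y_j/2+E\|g\|_r$. Since $y_0\le E\|g\|_r$, we obtain $\sup_jy_j\le E\|g\|_r$, uniformly in the centre. ∎

**Proposition 9.** If $n'<q<q_\Omega$ and $1<t<\infty$, then
$$\|\nabla T_b^{-1}g\|_{q,t}\le E\|g\|_{q_*,t}.\tag{4.3}$$

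*Proof.* Put $v=T_b^{-1}g$. By Marcinkiewicz interpolation it suffices to prove $\|\nabla v\|_{q,\infty}\le E\|g\|_{q_*}$ for $q\notin\{2,n\}$. For $q<2$ this is Lemma 6.

Let $q>2$ and $\gamma=1-n/q\ne0$. Put $Z=C^\gamma$ if $\gamma>0$, and $Z=L^{n/|\gamma|,\infty}$ if $\gamma<0$. Lemmas 6 and 8 give $\|v\|_Z\le E\|g\|_{q_*}$. As in [KT], we pass to the gradient by an interpolation inequality.

Choose $t\in(q_*,q)$ close to $q$, and put $s=\gamma+n/t>1$. Then $(s,t)\in\mathscr A$ and $1/t\le1/q+1/\tau$. By (2.3), $L^{q_*,t}\subset Y^t_s$. Since $v=G(g+b\cdot\nabla v)$, (2.2) and (2.5) give
$$\|v\|_{L^t_s}\le C\|g\|_{q_*}+C\|b\|\,\|\nabla v\|_q.\tag{4.4}$$
We also have
$$\|\nabla v\|_q\le C\|v\|_{L^t_s}^{t/q}\|v\|_Z^{1-t/q}.\tag{4.5}$$

Here is the standard proof of (4.5), which goes back to Oru (see [BrM]). Extend $v$ by Stein's operator, which is bounded on both $L^t_s$ and $Z$. Let $v_j$, $j\ge0$, be the Littlewood–Paley pieces, and let $H=\sup_j2^{js}|v_j|$. Then $\|H\|_t\le C\|v\|_{L^t_s}$, and
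$$\sum_j2^j|v_j|\le C\sum_j\min\big(2^{j(1-\gamma)}\|v\|_Z,\,2^{j(1-s)}H\big)\le CH^{t/q}\|v\|_Z^{1-t/q},$$
because $(1-\gamma)/(s-\gamma)=t/q$. Taking $L^q$ norms gives (4.5).

By Lemma 6, $\|\nabla v\|_q<\infty$. So (4.4), (4.5) and Young's inequality give $\|\nabla v\|_q\le E\|g\|_{q_*}$. ∎

## 5. Proofs of Theorems 1 and 2

Now let $b\in L^{n,\tau}$ be arbitrary. By (4.3) with zero drift, $D=\nabla G$ extends to a bounded map $L^{q_*,t}\to L^{q,t}$. Hence $K_bf=b\cdot Df$ has norm at most $C\|b\|$ on $L^{q_*,t}$. We claim that
$$\|(I-K_b)^{-1}\|_{L^{q_*,t}\to L^{q_*,t}}\le E\qquad(n'<q<q_\Omega,\ 1<t<\infty).\tag{5.1}$$

Suppose first that $b$ and $f$ are bounded. Then $g=f-K_bf=T_bGf$ lies in $L^m$ for all $m<q_\Omega$. Approximation in $L^m$, with $m$ close to $q_\Omega$, shows that (4.3) holds for this $g$. Since $f=g+b\cdot\nabla T_b^{-1}g$, we get
$$\|f\|_{q_*,t}\le E\|f-K_bf\|_{q_*,t}.$$
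By density this holds for all $f$ and $b$. The method of continuity along $\lambda b$, $0\le\lambda\le1$, proves (5.1). The inverses on different Lorentz spaces agree, because the spaces are nested.

### Proof of Theorem 1

Put $(s,t)=(2-\alpha,p')\in\mathscr A$ and $1/q=1/t-(s-1)/n$. The condition $(\alpha,p)\in\mathscr B$ gives $s\ge1$ and $n'<q<\infty$. Moreover $q<q_\Omega$, because
$$1-\tfrac3q\le s-\tfrac3t<\varepsilon\quad(n\ge3),\qquad 1-\tfrac2q=s-\tfrac2t<\tfrac{1+\varepsilon}2\quad(n=2).$$
By (2.2) and (2.3), $v\mapsto b\cdot\nabla v$ maps $X^t_s$ into $L^{q_*,t}\subset Y^t_s$ with norm at most $C\|b\|$. For $g\in Y^t_s$, the equation $T_bv=g$ is equivalent to
$$v=Gg+Gf,\qquad f\in L^{q_*,t},\qquad (I-K_b)f=b\cdot\nabla Gg.$$
By (5.1), $T_b:X^t_s\to Y^t_s$ is an isomorphism whose inverse has norm at most $E$. By reflexivity, the same holds for its adjoint $T_b^*:X^p_\alpha\to Y^p_\alpha$.

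This proves (D) for zero boundary data. For general data, subtract an extension given by a bounded right inverse of the trace [JK], and use
$$\Big|\int u\,b\cdot\nabla v\Big|\le C\|b\|\,\|u\|_{L^p_\alpha}\|v\|_{L^t_s}.$$

For (N), note that $T_b^*u=\mathfrak a(u,\cdot)+\bar u$ and $\mathfrak a(u,1)=0$. Thus $u=(T_b^*)^{-1}f$ satisfies $\int u=\langle f,1\rangle$. This proves the assertions about $u$. It also shows that $\hat u=(T_b^*)^{-1}1$ is the unique null solution of mean one, and that its norm is at most $E$.

Next, $T_bv=\mathfrak a(\cdot,v)+\bar v$, and $v=T_b^{-1}g$ satisfies $\int v=\langle g,\hat u\rangle$. This proves the assertions about $v$. For bounded $g$,
$$\int\hat ug=\int T_b^{-1}g=\int(I-K_b)^{-1}g,$$
so $\hat u$ does not depend on $(\alpha,p)$.

It remains to prove positivity. Let $b$ be bounded. Then (3.3) gives $\int\hat ug\le0$ for bounded $g\le0$, so $\hat u\ge0$. By Lemma 6 and duality, $\hat u\in W^{1,2}$. The classical test function $(\hat u+\eta)^{-1}$, $\eta>0$, gives
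$$\|\nabla\log(1+\hat u/\eta)\|_2\le\|b\|_2.$$
The function $\hat u\in L^p_\alpha$ depends continuously on $b\in L^{n,\tau}$, so both conclusions pass to general $b$. If $\hat u$ vanished on a set of positive measure, Poincaré's inequality would bound $\|\log(1+\hat u/\eta)\|_2$ uniformly as $\eta\to0$. This is impossible, since $\hat u$ has mean one. ∎

### Proof of Theorem 2

Assume $0\in\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $0$. Put $h_0=\zeta x_1|x|^{-n}$, and let $f_0=\Delta h_0$ for $x\ne0$. Then $f_0$ is smooth, odd, and zero near $0$.

The function $h=h_0+Gf_0$ is harmonic in $\Omega\setminus\{0\}$ and satisfies the homogeneous boundary condition. Since $|\nabla(x_1|x|^{-n})|\ge|x|^{-n}$, there is $\rho>0$ with $\nabla h\ne0$ on $0<|x|\le2\rho$.

Modify $h$ inside $B_{\rho/2}$ to a smooth function $h_1$. Take $\chi\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. By Sard's theorem, $\nabla h_1$ has arbitrarily small regular values $y$. For such a $y$, the function $\psi=h_1-\chi\,y\cdot x$ has a finite set $\mathcal Z$ of critical points in $\overline B_{2\rho}$, all nondegenerate. In the Neumann case, subtract its mean. Then $0\ne\psi\in X^t_s$ and $f=-\Delta\psi\in C_c^\infty(B_{2\rho})$.

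Put $b=f\nabla\psi/|\nabla\psi|^2$ in $B_{2\rho}$ and $b=0$ elsewhere. Then $T_b\psi=0$. By Lemma 6, $b$ is unbounded, so $\mathcal Z\ne\emptyset$. Also $|b|\le C/\operatorname{dist}(\cdot,\mathcal Z)$, so $b\in L^{n,\infty}$. This proves the last assertion.

Let $U_\eta$ be the $\eta$-neighbourhood of $\mathcal Z$, and let $b_\eta=b1_{\Omega\setminus U_\eta}$. For small $\eta$,
$$\|b_\eta\|^\tau\le C\log(1/\eta),\qquad T_{b_\eta}\psi=g_\eta:=f1_{U_\eta},\qquad \|g_\eta\|_{Y^t_s}\le C\eta^{n/q_*}.$$
Choosing $C\log(1/\eta)=M^\tau$ gives the lower bound for $L$. The solution of $T_{b_\eta}^*u=\psi$ satisfies $\int ug_\eta=\int\psi^2$, which gives the lower bound for $L^*$. ∎

## 6. Proof of Theorem 3

In this section $G$ and $T_b$ refer to the Dirichlet problem.

### 6.1. Harmonic functions

Put $\Sigma(\xi,R)=\partial\Omega\cap B(\xi,R)$ for $\xi\in\partial\Omega$. The standard covering inequality $|\{|F|>\lambda\}|\le C\sigma(\{NF>\lambda\})^{n'}$ gives
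$$\|F\|_{L^{pn',p}(\Omega)}\le C\|NF\|_p.\tag{6.1}$$
We use the following classical facts [Ke].

* **(H1)** $(D_p)$ implies $(D_{p_1})$ for some $1<p_1<p$. Under $(D_p)$, $P\varphi$ is the unique harmonic function with nontangential maximal function in $L^p$ and nontangential limit $\varphi$.
* **(H2)** $\omega^x(\Sigma(\xi,2R))\ge c$ for $x\in\Omega\cap\overline B(\xi,R)$.
* **(H3)** There is $\alpha_0>0$ such that $H(x)\le C(|x-\xi|/R)^{\alpha_0}$ whenever $0\le H\le1$ is subharmonic in $\Omega\cap B(\xi,R)$ and vanishes continuously on $\Sigma(\xi,R)$.

Put $d=(n-1)/p$ and $d_1=(n-1)/p_1$, and fix $d_2\in(d,d_1)$. Then
$$\omega^x(\Sigma(\xi,R))\le C(R/|x-\xi|)^{d_1}.\tag{6.2}$$
Indeed, by (6.1) and $(D_{p_1})$, this function of $x$ has $L^{p_1n'}$ norm at most $CR^{d_1}$. If $|x-\xi|>2R$, its extension by zero is subharmonic in $B(x,|x-\xi|/2)$, and the mean value inequality gives (6.2).

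### 6.2. An integral equation

Take a dyadic Whitney decomposition of $\Omega$ into cubes $Q$ of diameter $\ell_Q$, with $10\ell_Q\le\operatorname{dist}(Q,\partial\Omega)\le C\ell_Q$. Let $B_Q$ be the concentric ball of radius $2\ell_Q$. Let $\xi_Q$ be a boundary point nearest to $Q$, and put $\Sigma_Q=\Sigma(\xi_Q,\ell_Q)$. By (H2) and Harnack chains, $\omega^x(\Sigma_Q)\ge c$ on $B_Q$. Define
$$[v]_Q=\sup_Q|v|+\ell_Q^{1/2}\|\nabla v\|_{L^{2n}(Q)},\qquad \{f\}_Q=\ell_Q^{1/2}\|f1_Q\|_{2n/3,\,2n},\qquad \beta_Q=\|b1_Q\|.$$
By (2.1) and (2.2),
$$\|\beta\|_{\ell^\tau}\le\|b\|,\qquad \{b\cdot\nabla v\}_Q\le C\beta_Q[v]_Q.\tag{6.3}$$
Let $\mathcal X$ be the Banach space of $v\in W^{1,2n}_{\rm loc}(\Omega)$ with
$$\|v\|_{\mathcal X}=\big\|\sup_Q\,[v]_Q1_{\Sigma_Q}\big\|_{L^p(\partial\Omega)}<\infty.$$
The usual change of aperture gives $\|Nv\|_p\le C\|v\|_{\mathcal X}$.

For an interior cutoff $\zeta$,
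$$L(\zeta v)=\zeta Lv-2\operatorname{div}(v\nabla\zeta)+v\Delta\zeta-v\,b\cdot\nabla\zeta.$$
If $v\in L^m_{\rm loc}$ with $m>n'$, the last three terms lie in $W^{-1,m}$. On a ball, Theorem 1 applies in $W^{1,m}_0$ for every $m\in(n',\infty)$. Iterating with the Sobolev embedding shows that every solution in the class of Theorem 3 lies in $W^{1,2n}_{\rm loc}$. After scaling $B_Q$ to the unit ball, we also obtain, for $v\in W^{1,2n}_{\rm loc}$,
$$[v]_Q\le C\exp\big(C\|b1_{B_Q}\|^\tau\big)\Big(\sup_{B_Q}|v|+\sum_{Q'\cap B_Q\ne\emptyset}\{Lv\}_{Q'}\Big).\tag{6.4}$$

On $B_Q\times B_Q$, the Green function is at most $C|x-y|^{2-n}$ if $n\ge3$, and at most $C\log(C\ell_Q/|x-y|)$ if $n=2$. Hence $G|f1_Q|\le C\{f\}_Q$ on $B_Q$. The maximum principle and (H3) give
$$G|f1_Q|(x)\le C\{f\}_Q\,m_Q(x),\qquad m_Q(x)=\min\big(\omega^x(\Sigma_Q),(\delta(x)/\ell_Q)^{\alpha_0}\big).\tag{6.5}$$

For cubes of one size $\ell$, the sets $\Sigma_Q$ have bounded overlap, so $\sum_{\ell_Q=\ell} m_Q(x)\le C$. By (6.2), each term is at most $C\min\big((\ell/\delta(x))^{d_1},(\delta(x)/\ell)^{\alpha_0}\big)$. Since $\tau'>1$, summing over sizes gives $\sum_Qm_Q(x)^{\tau'}\le C$. Therefore $Gf=\sum_QG(f1_Q)$ satisfies
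$$\|Gf\|_\infty\le C\|(\{f\}_Q)\|_{\ell^\tau}.\tag{6.6}$$

**Lemma 10.** The operator $S_bv=G(b\cdot\nabla v)$ has norm at most $C\|\beta\|_{\ell^{2\tau}}\le C\|b\|$ on $\mathcal X$. Moreover $-\Delta S_bv=b\cdot\nabla v$, and $S_bv\to0$ nontangentially a.e.

*Proof.* Put $Af=\sum_Q\{f\}_Q1_{\Sigma_Q}$. By (6.5), $G|f|\le CP(Af)$. Then (6.4) with zero drift gives $[Gf]_Q\le C\sup_{B_Q}P(Af)$. By $(D_p)$,
$$\|Gf\|_{\mathcal X}\le C\|Af\|_p.$$
If $Af\in L^p$, the series $\sum_QG(f1_Q)$ therefore converges in $\mathcal X$. Its partial sums vanish continuously on $\partial\Omega$. So $-\Delta Gf=f$, and $Gf\to0$ nontangentially a.e.

Let $m=(2\tau)'>1$. Then $\sum_{Q\subset B(\xi,R)}\ell_Q^{(n-1)m}\le CR^{(n-1)m}$. Hölder's inequality gives the Carleson condition
$$\sum_{Q\subset B(\xi,R)}\beta_Q\,\sigma(\Sigma_Q)\le C\|\beta\|_{\ell^{2\tau}}R^{n-1}.$$
Let $0\le\psi\in L^{p'}(\partial\Omega)$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\partial\Omega$. By (6.3) and Carleson's inequality,
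$$\int A(b\cdot\nabla v)\,\psi\le C\sum_Q\beta_Q[v]_Q\int_{\Sigma_Q}\psi\le C\|\beta\|_{\ell^{2\tau}}\int\big(\sup_Q[v]_Q1_{\Sigma_Q}\big)\mathcal M\psi.$$
The maximal theorem and duality finish the proof. ∎

### 6.3. A source in one cube

**Lemma 11.** Let $b$ be bounded with compact support in $\Omega$. If $f\in L^{2n}$ is supported in $Q$, then $w=T_b^{-1}f$ satisfies $\|w\|_{\mathcal X}\le E\ell_Q^d\{f\}_Q$.

*Proof.* The function $w$ lies in $W^{1,2n}_{\rm loc}$ and is harmonic near $\partial\Omega$. So it is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Centre the balls $B_R$ at $\xi=\xi_Q$, and choose $R_1=C\ell_Q$ with $Q\subset B_{R_1}$. Put $M(R)=\sup_{\Omega\setminus B_R}|w|$, with $\sup\emptyset=0$. For $R\ge R_1$, the maximum principle gives $M(R)=\sup_{\Omega\cap\partial B_R}|w|$.

We claim that there are $2<\Lambda<\Lambda_1$ and $\epsilon\in(0,1)$, independent of $b$, such that for $R\ge R_1$,
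$$\|b1_{B_{2\Lambda_1R}\setminus B_R}\|\le\epsilon\quad\Longrightarrow\quad M(\Lambda R)\le\Lambda^{-d_2}M(R).\tag{6.7}$$

Let $U=\Omega\cap(B_{\Lambda_1R}\setminus\overline B_{2R})$. If $Q'$ meets $U$, then $B_{Q'}\subset B_{2\Lambda_1R}\setminus B_R$. Hence (6.4) gives $[w]_{Q'}\le CM(R)$. By (6.3) and (6.6), $e=G(1_Ub\cdot\nabla w)$ satisfies $\|e\|_\infty\le C\epsilon M(R)$.

For small $\epsilon$, the function $h=w-e$ is harmonic in $U$ and bounded there by $2M(R)$. By (H2), for a suitable $C_1$ the function
$$H=\big(|h|-C_1M(R)\,\omega^x(\Sigma(\xi,4R))\big)_+$$
vanishes on $\Omega\cap\partial B_{2R}$. Extended by zero to $\Omega\cap B_{2R}$, it is subharmonic in $\Omega\cap B_{\Lambda_1R}$ and vanishes on $\partial\Omega$. Now (H3) and (6.2) give
$$M(\Lambda R)\le C\big(\Lambda^{-d_1}+(\Lambda/\Lambda_1)^{\alpha_0}+\epsilon\big)M(R).$$
Choosing $\Lambda$, $\Lambda_1$ and $\epsilon$ in this order proves (6.7).

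By (2.1), the hypothesis of (6.7) fails for at most $C\|b\|^\tau$ of the radii $\Lambda^jR_1$. Since $M$ is nonincreasing,
$$M(R)\le E(\ell_Q/R)^{d_2}\|w\|_\infty\qquad(R\ge R_1).$$
In particular, $M(R)\le\frac12\|w\|_\infty$ for some $R\le E\ell_Q$. Apply Lemma 5(a) to $(\pm w-M(R))_+$, with $a=|B_R|$ and a fixed $r\in(n/2,2n/3)$. (Its proof needs only that the source lies in $L^r$.) We get
$$\|w\|_\infty\le ER^{2-n/r}\|f\|_r\le E\{f\}_Q.$$
Consequently $|w(x)|\le E\{f\}_Q(1+|x-\xi|/\ell_Q)^{-d_2}$.

If $x\in B_{Q'}$ and $\eta\in\Sigma_{Q'}$, then $|\eta-\xi|\le C\delta(x)+|x-\xi|\le C|x-\xi|$. So (6.4) gives
$$\sup_{Q'}[w]_{Q'}1_{\Sigma_{Q'}}(\eta)\le E\{f\}_Q(1+|\eta-\xi|/\ell_Q)^{-d_2}.$$
Since $d_2p>n-1$, the $L^p$ norm of the right side is at most $E\ell_Q^d\{f\}_Q$. ∎

### 6.4. Conclusion

We show that
$$\|v\|_{\mathcal X}\le E\|v-S_bv\|_{\mathcal X}\qquad(v\in\mathcal X).\tag{6.8}$$
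By Lemma 10 and density, we may assume that $b$ is bounded with compact support.

Call $Q$ *bad* if $\beta_Q>\eta:=c/(1+\|b\|)$. There are at most $(\|b\|/\eta)^\tau\le E$ bad cubes. Let $b_1$ be the restriction of $b$ to their union, and let $b_2=b-b_1$. For small $c$, Lemma 10 gives
$$\|S_{b_2}\|\le C(\eta\|b\|)^{1/2}\le\tfrac12.$$
Put $y=v-S_bv$ and $v_2=(I-S_{b_2})^{-1}y$, so that $\|v_2\|_{\mathcal X}\le2\|y\|_{\mathcal X}$. The difference $w=v-v_2$ satisfies $w=G(b\cdot\nabla w+b_1\cdot\nabla v_2)$. This source lies in $L^{2n}$, so $w\in V$ and
$$w=\sum_{Q\text{ bad}}T_b^{-1}(1_Qb\cdot\nabla v_2).$$
Since $\ell_Q^d[v_2]_Q\le C\|v_2\|_{\mathcal X}$, Lemma 11 and (6.3) bound the norm of each term by $E\|y\|_{\mathcal X}$. This proves (6.8).

By the method of continuity, $I-S_b$ is invertible on $\mathcal X$, with inverse of norm at most $E$. By (6.4) and $(D_p)$, $\|P\varphi\|_{\mathcal X}\le C\|\varphi\|_p$. Lemma 10 now shows that $v=(I-S_b)^{-1}P\varphi$ is a solution with the required bound.

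Conversely, any solution $v$ with $Nv\in L^p$ lies in $\mathcal X$, by (6.4). Then $v-S_bv\in\mathcal X$ is harmonic and has nontangential limit $\varphi$. By (H1), $v-S_bv=P\varphi$. This proves uniqueness. ∎

**Remark.** For $b\in L^n$ and $p=2$, the solution lies in the class that [KK] use for $L^*$. Indeed, with $m=2n'$, (6.1) gives $\|\delta\nabla v\|_m\le C\|v\|_{\mathcal X}$. By Hardy's inequality,
$$\int|b\cdot\nabla v|\,|\phi|\le C\|b\|_n\|\delta\nabla v\|_m\|\nabla\phi\|_m\qquad(\phi\in W_0^{1,m}).$$
Since $(1,m')\in\mathscr A$, it follows that $v-P\varphi\in W_0^{1,2n/(n+1)}(\Omega)$.

## 7. Proof of Theorem 4

For $b=0$, the three estimates hold with $N$ in place of $\widetilde N$ for $1<p<p_0$. Here $p_0>2$, and $p_0=\infty$ for $C^1$ domains [Ve, DK, FJR, Ke]. Put $p_\Omega=\min(p_0,q_\Omega/n')>2$. Let $1<p<p_\Omega$ and $q=pn'$.

Let $I_1$ be the Riesz potential of order one. Adams' trace inequality [AH, §7.2] states that $I_1:L^{q_*}(\mathbb R^n)\to L^p(\sigma)$ is bounded. Also $\widetilde N(I_1|f|)\le CI_1|f|$ on $\partial\Omega$, because averages of $|\cdot-y|^{1-n}$ over balls centred at $\xi$ are at most $C|\xi-y|^{1-n}$.

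For bounded $f$, the Newtonian potential $\Phi$ of $f$ is $C^1$, and $|\Phi|+|\nabla\Phi|\le CI_1|f|$ on $\overline\Omega$. In the Dirichlet and Neumann cases respectively,
$$Gf=\Phi-P\Phi,\qquad Gf=\Phi-\bar\Phi-G(\partial_\nu\Phi\,d\sigma).$$
The bound $\|N\nabla G(\psi\,d\sigma)\|_p\le C\|\psi\|_p$ holds even if $\int\psi\,d\sigma\ne0$, as one sees by subtracting a multiple of $|x|^2$. Hence $\|\widetilde NDf\|_p\le C\|f\|_{q_*}$ in both cases. Marcinkiewicz interpolation in $p$ improves this to
$$\|\widetilde NDf\|_p\le C\|f\|_{q_*,p}.\tag{7.1}$$

For parts 1 and 2, let $h=P\varphi$ or $h=G(\psi\,d\sigma)$. Then $v=h+Gf$, where $f=b\cdot\nabla v$ solves $(I-K_b)f=b\cdot\nabla h$. By (5.1), (2.2) and (6.1),
$$\|f\|_{q_*,p}\le E\|\nabla h\|_{q,p}\le E\|N\nabla h\|_p.$$
Together with (7.1), this proves both parts.

For part 3, note that $(q_*)'=p'n'$ and $q'=(p'n')_*$. For $F\in C_c^\infty(\Omega)^n$ we have $D^*F=-G\operatorname{div}F=\Phi-P\Phi$, where now $|\Phi|\le CI_1|F|$. The argument for (7.1) gives
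$$\|\widetilde ND^*F\|_{p'}\le C\|F\|_{q',p'}.$$
The equation for $u$ reads $u=P\varphi+D^*(ub)=P\varphi+K_b^*u$. The adjoint of (5.1), together with (6.1), gives $\|u\|_{p'n',p'}\le E\|\varphi\|_{p'}$. By (2.2), $\|ub\|_{q',p'}\le E\|\varphi\|_{p'}$. Part 3 follows. ∎
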